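\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,tikz}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{claim}{Claim}
\newcommand{\eps}{\varepsilon}
\newcommand{\xhdr}[1]{\paragraph*{#1.}}

\title{Planning with Multiple Biases: A Short Proof of Hardness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An agent with present bias overweights the cost of its next step, and an agent
with sunk-cost bias is reluctant to quit a task in which it has already
invested. Kleinberg, Oren and Raghavan proved that when an agent has both biases
and is aware of both, it is NP-hard to decide whether it will complete a given
task.

We give a short proof of their theorem. The reduction is from Subset Sum and
uses three edges for each input number; its analysis consists of one backward
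induction and two inequalities. The original proof treats a sunk-cost parameter
$1/2\le\lambda<1$ with present-bias parameter $b=2+\lambda$. Ours applies to
every rational $b>1$ and $\lambda>0$, that is, whenever both biases are present.
Two additional edges then answer two of their open questions: finding the
agent's path is NP-hard even when the reward is large enough to guarantee
completion, and the decision problem is not in NP unless NP${}={}$coNP.
\end{abstract}

\section{Introduction}

Behavioral economics has identified several ways in which people misjudge costs
that are spread over time. Two of the best known are \emph{present bias}, which
inflates the costs of the current moment \cite{akerlof}, and \emph{sunk-cost
bias}, which turns past expenses into a reason to continue \cite{arkes,thaler}.
Kleinberg and Oren \cite{ko14} modeled present-biased planning as the traversal
of a graph. Kleinberg, Oren and Raghavan extended the model first to agents who
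anticipate their present bias \cite{kor16}, and then to \emph{doubly
sophisticated} agents, who have both biases and anticipate both \cite{kor17}.

Planning is easy in this model under either bias alone, but it is shown in
\cite{kor17} to be NP-hard for a doubly sophisticated agent. That proof, the
only one we know of, has to balance the two biases against each other at every
step of the agent's path. Here we show that it is enough for them to matter
twice: on the first edge and on the last.

\xhdr{Hardness and Sunk Costs}
We keep the outline of the reduction in \cite{kor17}. A path selects some of the
numbers in a Subset Sum instance; the agent refuses to start if their sum is too
large, and refuses to finish if it is too small. Paths also encode subsets in
hardness proofs for other problems about present-biased agents \cite{dfi,fs}.
Our graph begins with a costly edge, and this too has precedents. An up-front
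payment serves as a commitment device in the health club example of
\cite{kor17}. An initial cost, followed by a random subset of items and a
sunk-cost threshold, appears in the \#P-hardness proof of Kleinberg, Oren,
Raghavan and Sklar \cite{kors21} for a stochastic model without present bias.
Our contribution is to combine such a payment with cost-free branching, which
removes the effect of present bias from the whole middle of the graph.

\subsection{Planning with Both Biases: The Model}

We use the model of \cite{kor17}. A task is a directed acyclic graph $G$ with a
start $s$, a target $t$, edge costs $c(u,v)\ge0$, and a reward $R$ for reaching
$t$. The agent has a present-bias parameter $b\ge1$ and a sunk-cost parameter
$\lambda\ge0$. All numbers are rational and written in binary.

\xhdr{Doubly Sophisticated Agents}
Suppose the agent stands at $u$ and has paid $k$ so far. Let $C(u,k)$ be the
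further cost it will pay to reach $t$, or $\infty$ if it abandons the task. We
set $C(t,k)=0$ and define the other values in reverse topological order. At
$u\ne t$, the \emph{perceived reward} is $R+\lambda k$, and the \emph{perceived
cost} of an edge $(u,v)$ is
\[
  b\cdot c(u,v)+C\bigl(v,\,k+c(u,v)\bigr).
\]
If no edge has perceived cost at most the perceived reward, the agent abandons.
Otherwise it takes an edge $(u,v)$ of least perceived cost, and
$C(u,k)=c(u,v)+C(v,k+c(u,v))$. Thus the agent reaches $t$ exactly when
$C(s,0)<\infty$. For definiteness, ties are broken by a fixed order on the
edges; our reductions do not depend on how they are broken.

\subsection{An Example}

Consider a course in which enrolling costs $5$, the final exam costs $20$, and
passing is worth $35$. Before the exam there are three optional workshops, with
costs $2$, $3$ and $4$. Signing up for a workshop is free, but you must then
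attend it to stay in the course. Suppose that $b=2$ and $\lambda=1/2$, and let
$X$ be the total cost of the workshops you attend.
\begin{itemize}
\item You will sit the exam only if $2\cdot20\le35+(5+X)/2$, that is, if
  $X\ge5$.
\item You will enroll only if $2\cdot5+X+20\le35$, that is, if $X\le5$.
\end{itemize}
So you can finish only by attending workshops of total cost exactly $5$. The
first two qualify, and your biases do not get in the way of attending them.
Since signing up is free, you compare your options by their true costs. And
since neither workshop costs more than enrolling did, neither looks more
daunting than the step you have already taken. These two observations are the
whole idea of the proof.

\subsection{Overview of Results}

In Section~\ref{sec:hard} we prove the hardness theorem for every $b>1$ and
$\lambda>0$. Each of the two observations above replaces one part of the
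original argument.
\begin{itemize}
\item In \cite{kor17}, the two edges leaving a branching node have different
  costs, so present bias distorts the choice between them. The proof fixes a
  lexicographically extremal solution and uses integrality and a case analysis
  to show that the agent follows precisely that solution. With free branching,
  we never need to know which solution the agent follows.
\item In \cite{kor17}, each number is spread over a logarithmically long path of
  doubling costs, along which one checks, using $b=2+\lambda$, that the growing
  sunk cost keeps the agent from quitting. With an up-front payment, a single
  edge can carry the whole number.
\end{itemize}
In Section~\ref{sec:more} we apply the reduction to two questions left open in
\cite{kor17}. The only outside result used in our proofs is the NP-completeness
of \emph{Subset Sum} \cite{karp}: given positive integers $x_1,\dots,x_n$ and
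$T$ in binary, decide whether $\sum_{i\in I}x_i=T$ for some
$I\subseteq\{1,\dots,n\}$.

\section{Doubly Sophisticated Planning is NP-Hard}\label{sec:hard}

\begin{theorem}\label{thm:main}
Fix any rational $b>1$ and $\lambda>0$. Given $G$ and $R$, it is NP-hard to
decide whether a doubly sophisticated agent with parameters $b$ and $\lambda$
travels from $s$ to $t$.
\end{theorem}

In particular, the problem is NP-hard when $b$ and $\lambda$ are part of the
input, as they are in the statement in \cite{kor17}.

Given a Subset Sum instance, define
\[
  F=\frac{b+1+2\lambda}{b-1}\,T
  \qquad\text{and}\qquad
  R=bT+T+F.
\]
The value of $F$ is chosen so that
\begin{equation}\label{eq:last}
  bF=R+2\lambda T.
\end{equation}
The graph $G$, shown in Figure~\ref{fig:reduction}, has a first edge $(s,v_1)$
of cost $T$ and a last edge $(v_{n+1},t)$ of cost $F$. For each $i=1,\dots,n$,
it has edges $(v_i,v_{i+1})$ and $(v_i,w_i)$ of cost $0$, and an edge
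$(w_i,v_{i+1})$ of cost $x_i$. These $3n+2$ edges and the reward can be written
down in polynomial time. We say that a path \emph{selects} $x_i$ if it visits
$w_i$.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[->,shorten >=1pt,auto,thin,
  vtx/.style={circle,draw,minimum size=.9cm,inner sep=0pt}]
  \node[vtx] (s)  at (0,0)     {$s$};
  \node[vtx] (v1) at (1.8,0)   {$v_1$};
  \node[vtx] (w1) at (3,1.5)   {$w_1$};
  \node[vtx] (v2) at (4.2,0)   {$v_2$};
  \node[vtx] (w2) at (5.4,1.5) {$w_2$};
  \node[vtx] (v3) at (6.6,0)   {$v_3$};
  \node[vtx] (vn) at (8.4,0)   {$v_n$};
  \node[vtx] (wn) at (9.6,1.5) {$w_n$};
  \node[vtx] (vl) at (10.8,0)  {$v_{n+1}$};
  \node[vtx] (t)  at (12.6,0)  {$t$};
  \path (s)  edge node {$T$} (v1)
        (v1) edge node {$0$} (w1)
        (w1) edge node {$x_1$} (v2)
        (v1) edge node[below] {$0$} (v2)
        (v2) edge node {$0$} (w2)
        (w2) edge node {$x_2$} (v3)
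        (v2) edge node[below] {$0$} (v3)
        (v3) edge[dashed] (vn)
        (vn) edge node {$0$} (wn)
        (wn) edge node {$x_n$} (vl)
        (vn) edge node[below] {$0$} (vl)
        (vl) edge node {$F$} (t);
\end{tikzpicture}
\caption{The graph $G$. Wherever the agent has two edges to choose from, both
are free.}
\label{fig:reduction}
\end{figure}

The theorem follows from the next two claims.

\begin{claim}\label{clm:forward}
If the Subset Sum instance has a solution, then the agent reaches $t$.
\end{claim}

\begin{proof}
Let $P$ be an $s$-$t$ path that selects a solution. For a node $u$ on $P$, let
$k_u$ and $\ell_u$ be the costs of the parts of $P$ before and after $u$. We
show by backward induction along $P$ that
\[
  C(u,k_u)\le\ell_u .
\]
Taking $u=s$ then proves the claim.

\smallskip\noindent\textbf{Base case:}
At $u=v_{n+1}$ we have $k_u=2T$. By \eqref{eq:last} the agent takes the last
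edge, and pays $F=\ell_u$.

\smallskip\noindent\textbf{Inductive step:}
Let $(u,v)$ be any earlier edge of $P$, and assume that $C(v,k_v)\le\ell_v$.
Since the selected numbers sum to $T$, we have $c(u,v)\le T$ and
$\ell_v\le T+F$. The perceived cost of $(u,v)$ is therefore at most
\begin{equation}\label{eq:step}
  b\cdot c(u,v)+\ell_v\;\le\;bT+T+F\;=\;R,
\end{equation}
so the agent does not abandon at $u$. If $(u,v)$ is the only edge leaving $u$,
the agent takes it. Otherwise both edges leaving $u$ are free, so their
perceived costs are the true remaining costs, and the agent takes the cheaper
one. Either way, $C(u,k_u)\le c(u,v)+C(v,k_v)\le\ell_u$.
\end{proof}

\begin{claim}\label{clm:reverse}
If the agent reaches $t$, then the Subset Sum instance has a solution.
\end{claim}

\begin{proof}
Let $X$ be the sum of the numbers selected by the agent's path. The agent
abandons neither at $s$ nor at $v_{n+1}$, so
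\begin{equation}\label{eq:ends}
  bT+X+F\le R
  \qquad\text{and}\qquad
  bF\le R+\lambda(T+X).
\end{equation}
The first inequality gives $X\le T$ by the definition of $R$, and the second
gives $X\ge T$ by \eqref{eq:last}.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\xhdr{Agents with a Single Bias}
The range of parameters cannot be enlarged unless P${}={}$NP. If $\lambda=0$,
then $C(u,k)$ does not depend on $k$, and one pass in reverse topological order
computes it, as in \cite{kor16}. If $b=1$, let $d(u)$ be the cost of a cheapest
$u$-$t$ path. By backward induction, $C(u,k)$ equals $d(u)$ when
$d(u)\le R+\lambda k$ and is infinite otherwise, so the agent reaches $t$
exactly when $d(s)\le R$.

\section{Large Rewards and Membership in NP}\label{sec:more}

Let $C_o$ be the cost of a cheapest $s$-$t$ path. Kleinberg, Oren and Raghavan
\cite{kor17} show that the agent always reaches $t$ when the reward exceeds
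$bC_o$, and they ask whether its path can then be found efficiently. They also
ask whether the problem in Theorem~\ref{thm:main} belongs to NP. We address each
question by adding one edge. Throughout, $b>1$ and $\lambda>0$ are fixed, and
$G$, $F$ and $R$ are as in Section~\ref{sec:hard}.

Let $\eps=\min\{1,\lambda\}/3$. Form $G'$ from $G$ by adding an edge $(s,t)$ of
cost $D=(R+\eps)/b$, and give $G'$ the reward $R'=R+2\eps$.

\begin{claim}\label{clm:shortcut}
If the Subset Sum instance has a solution, then in $G'$ the agent reaches $t$
through $v_1$ and pays more than $D$. Otherwise it takes the edge $(s,t)$ and
pays $D$.
\end{claim}

\begin{proof}
First consider $G$ with the reward $R'$. If there is a solution, the proof of
Claim~\ref{clm:forward} still applies because $R'\ge R$, and by \eqref{eq:step}
the perceived cost of $(s,v_1)$ is at most $R$. Conversely, if the agent reaches
$t$, then \eqref{eq:ends} holds with $R'$ in place of $R$. This gives
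$T-2\eps/\lambda\le X\le T+2\eps$, and so the integer $X$ equals $T$. Hence if
there is no solution, the perceived cost of $(s,v_1)$ exceeds $R'$.

Adding the edge $(s,t)$ changes no decision at any node other than $s$. Its
perceived cost is $R+\eps$, which lies strictly between $R$ and $R'$, so the
agent chooses as stated. Finally, a path through $v_1$ costs at least $F$, and
$F>D$ by \eqref{eq:last}.
\end{proof}

We have $bC_o\le bD<R'$ in $G'$, and the agent's first edge reveals the answer
to the Subset Sum instance. This proves the following.

\begin{corollary}
Computing the path of a doubly sophisticated agent is NP-hard, even on instances
whose reward exceeds $bC_o$.
\end{corollary}

In $G'$, the existence of a solution makes the agent pay more. One further edge
therefore reverses the answer.

\begin{corollary}
The problem in Theorem~\ref{thm:main} is coNP-hard. Hence it is not in NP unless
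NP${}={}$coNP.
\end{corollary}

\begin{proof}
Add to $G'$ a new start $s'$ and an edge $(s',s)$ of cost
$a=(R'-D)/(b+\lambda)>0$, and set the reward to $ba+D$. On arriving at $s$, the
agent perceives a reward of $ba+D+\lambda a=R'$, so from there on it behaves as
it does in $G'$. It therefore leaves $s'$ if and only if the cost it would pay
in $G'$ is at most $D$. By Claim~\ref{clm:shortcut}, this happens exactly when
the Subset Sum instance has no solution.
\end{proof}

\section{Conclusion}

The hardness of planning with present bias and sunk-cost bias comes down to a
conflict between two of the agent's selves. The first limits how much may be
spent, and the last requires that enough has been spent. The selves in between
can be made to act as ordinary cost minimizers, and once they do, the reduction
works however weak or strong the two biases are.

We have not determined the exact complexity of the decision problem. It is both
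NP-hard and coNP-hard, and evaluating $C(s,0)$ depth-first takes polynomial
space. It is natural to ask whether the reversal in Section~\ref{sec:more} can
be iterated to show that the problem is PSPACE-complete.

\end{document}
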